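# An entropy formula for the real and $p$-adic boundaries of random rational affinities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a probability measure of finite entropy on $\mathrm{Aff}(\mathbb Q)$, with no moment assumption. Let $T$ be any set of places at which the random walk contracts, with contraction rates $\chi_p\in(0,\infty]$. We prove that the boundary $\prod_{p\in T}\mathbb Q_p$ has Furstenberg entropy $\min\{h(\mu),\sum_{p\in T}\chi_p\}$. It is therefore the Poisson boundary if and only if $h(\mu)\le\sum_{p\in T}\chi_p$. We use this to extend Brofferio's theorem beyond finite first moment and to determine which of her factors are needed. We also identify the Poisson boundary of every contracting finite-entropy walk on a solvable Baumslag–Solitar group.

## 1. Introduction

A *place* is a prime $p$ or $p=\infty$, with $\mathbb Q_\infty=\mathbb R$. The group $\mathrm{Aff}(\mathbb Q)$ consists of the maps $(a,b):z\mapsto az+b$ with $a\in\mathbb Q^*$ and $b\in\mathbb Q$. Let $g_n=(a_n,b_n)$ be independent with law $\mu$, and write
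$$x_n=g_1\cdots g_n=(A_n,Z_n),\qquad A_n=a_1\cdots a_n,\qquad Z_n=\sum_{k=1}^nA_{k-1}b_k .$$
We write $H$ for Shannon entropy, $I$ for mutual information, and $h(\mu)=\lim H(x_n)/n=\inf H(x_n)/n$. When $\ln|a_1|_p$ is integrable, its mean is the *drift* $\phi_p$.

Call $p$ **contracting** if, almost surely, $A_n\to0$ and $Z_n$ converges in $\mathbb Q_p$. Equivalently, $x_nz$ converges to a limit $Z^p$ that does not depend on $z$. At such a place
$$\chi_p=-\lim_{n}\tfrac1n\ln|A_n|_p$$
exists almost surely and is a constant in $(0,\infty]$. Indeed, if $\ln|a_1|_p$ is integrable then $\chi_p=-\phi_p$, and this is nonzero because centred walks on $\mathbb R$ are recurrent. Otherwise $\chi_p=\infty$ by Kesten's trichotomy [Ke]: averages of non-integrable i.i.d. variables tend to $+\infty$, tend to $-\infty$, or have both as limit points.

When $\ln|a_1|_p$ is integrable,
$$p\text{ is contracting}\iff \phi_p<0\ \text{ and }\ \mathbb E\ln^+|b_1|_p<\infty. \tag{1}$$
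The right side makes $A_{n-1}b_n$ decay exponentially. Conversely, $A_{n-1}b_n\to0$ gives $\limsup\frac1n\ln^+|b_n|_p<\infty$, and the Borel–Cantelli lemma gives the moment.

For a set $T$ of contracting places, let $\nu_T$ be the law of $Z^T=(Z^p)_{p\in T}$ on $B_T=\prod_{p\in T}\mathbb Q_p$. It is the unique stationary probability measure on $B_T$, and $(B_T,\nu_T)$ is a $\mu$-boundary. Its Furstenberg entropy is $h_T=I(g_1;Z^T)$. Put $\chi_T=\sum_{p\in T}\chi_p$.

### Previous results

Extending work of Kaimanovich [K1] on $BS(1,2)$, Brofferio [B] proved that $\prod_{\phi_p<0}\mathbb Q_p$ is the Poisson boundary when
$$\sum_p\mathbb E\big(\,\big|\ln|a_1|_p\big|+\ln^+|b_1|_p\big)<\infty. \tag{2}$$
Brofferio and Schapira [BS] extended this to $GL_d(\mathbb Q)$ under the analogous summed first moment. They asked how the components at different places are correlated. Neither paper decides which factors are needed.

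Identifications without moment conditions are known for hyperbolic groups [CFFT1], for Zariski-dense discrete subgroups of semisimple Lie groups [CFFT2], and for wreath products with stabilizing lamps [FS]. These results do not cover $\mathrm{Aff}(\mathbb Q)$ or $BS(1,m)$.

For finitely many contracting similarities of $\mathbb R$, the stationary measure has dimension $h_{\{\infty\}}/\chi_\infty$ [FH]. In that setting $h_{\{\infty\}}=\min\{h(\mu),\chi_\infty\}$ is the entropy-rate dimension formula. Under exponential separation it goes back to Hochman [H], and Kittle and Kogler [KK1] treated finite systems that contract on average. It was recently proved without separation by OpenAI [O] and by Kittle and Kogler [KK2]. There are analogues for finite diagonal systems in $\mathbb R^d$ [R1, Fe, R2].

### New results

**Theorem A.** *Let $H(\mu)<\infty$ and let $T$ be any set of contracting places. Then*
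$$h_T=\min\{h(\mu),\chi_T\}.$$
*Consequently, $(B_T,\nu_T)$ is the Poisson boundary if and only if $h(\mu)\le\chi_T$.*

The finitely supported case with $T=\{\infty\}$ is the known result recalled above. The theorem is new in allowing $p$-adic places, any number of places at once, and infinite support with no moment condition, including $\chi_p=\infty$. The proof uses only that $\mathbb Q$ is a countable field embedded in each $\mathbb Q_p$, $p\in T$. So it applies equally to every countable subgroup of $\mathrm{Aff}(\mathbb R)$ or $\mathrm{Aff}(\mathbb Q_p)$.

The arithmetic of $\mathbb Q$ enters through the following bound, which needs no moment of the translation part.

**Theorem B.** *If $H(\mu)<\infty$ and $\sum_p\mathbb E\big|\ln|a_1|_p\big|<\infty$, then $h(\mu)\le\sum_{p:\,\phi_p<0}|\phi_p|$.*

**Corollary C.** *Assume the hypotheses of Theorem B, and assume $\mathbb E\ln^+|b_1|_p<\infty$ for each $p$ with $\phi_p<0$. Then $\prod_{\phi_p<0}\mathbb Q_p$ is the Poisson boundary.*

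This follows from (1) and the two theorems. It contains Brofferio's theorem, because (2) implies finite entropy [B]. By (1), the remaining moment condition on $b_1$ is exactly what is needed for the limits $Z^p$ to exist. For example, give $z\mapsto z/2+3^{-2^k}$ mass $2^{-k}$ for $k\ge1$. Then (2) fails, and the corollary shows that the Poisson boundary is $\mathbb R$.

**Corollary D.** *Let $\mu$ have finite entropy on $BS(1,m)=\{(m^j,b):j\in\mathbb Z,\ b\in\mathbb Z[1/m]\}$, where $m\ge2$. If the walk contracts in $\mathbb R$, or in $\prod_{p\mid m}\mathbb Q_p$, then that space is the Poisson boundary.*

*Proof.* Write $a_1=m^J$. If $\mathbb E|J|=\infty$, then $\chi_T=\infty$. Otherwise Theorem B gives $h(\mu)\le|\mathbb EJ|\ln m=\chi_T$. Apply Theorem A. ∎

**Remarks.**

1. Theorem A determines which factors are needed. Give the maps $z\mapsto6z+j$, $0\le j\le5$, a probability vector $q$. Then $h(\mu)=H(q)$ by uniqueness of base-6 expansions, and Brofferio's boundary is $\mathbb Q_2\times\mathbb Q_3$. The factor $\mathbb Q_2$ alone is the Poisson boundary if and only if $H(q)\le\ln2$. The factor $\mathbb Q_3$ alone is the Poisson boundary if and only if $H(q)\le\ln3$.

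2. If $h(\mu)\le\chi_T$, every other limit $Z^p$ is almost surely a function of $Z^T$. This bears on the question in [BS]. If $h(\mu)<\chi_T$, finitely many places of $T$ suffice.

3. The moment on $a_1$ in Corollary C cannot simply be dropped. All nontrivial conjugacy classes of $\mathrm{Aff}(\mathbb Q)$ are infinite, so by [FHTV] it carries a symmetric finite-entropy measure with nontrivial Poisson boundary. A symmetric measure has no contracting place.

### Ideas taken from elsewhere

We condition on rare increments, as in [CFFT1, FS], and on the linear parts of blocks, as in [GSSY, Fe, O]. Decompositions into fair two-point laws come from Mineka [M] and Varjú [V]. Lemma 5 is a several-place version of the finite-law pair bound of [O], and its proof follows theirs. The induction on places is modelled on Rapaport's induction on coordinates [R1]. Lemma 1 is an inequality of Ledrappier's type [L]. Section 5, which handles several places and the absence of moments, contains the main new argument.

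## 2. Preliminaries and the upper bound

Assume $H(\mu)<\infty$ throughout. We use two standard facts ([KV], [K2, §4]).

- A $\mu$-boundary has Furstenberg entropy at most $h(\mu)$, with equality if and only if it is the Poisson boundary.
- A finite-entropy random walk on a countable abelian group has asymptotic entropy zero. In particular $H(A_n)=o(n)$.

The first fact shows that the second assertion of Theorem A follows from the formula. By martingale convergence, $h_T$ is the supremum of $h_{T'}$ over finite $T'\subset T$. So we may assume that **$T$ is finite**.

We have $Z^T=x_nZ'$, where $Z'$ has law $\nu_T$ and is independent of $g_1,\dots,g_n$. The chain rule gives
$$I(g_1,\dots,g_n;Z^T)=nh_T. \tag{3}$$

Regard $V=B_T$ as a locally compact additive group, with $\mathbb Q$ mapped in diagonally. For $y\in V$ and $u\in\mathbb R^T$, put
$$|y|_p=|y_p|_p,\quad \|y\|=\max_p|y|_p,\quad v_p(y)=-\ln|y|_p,\quad B(u)=\{y:v(y)\ge u\}.$$
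Here $v=(v_p)_{p\in T}$, and inequalities between vectors are coordinatewise. The letter $C$ denotes constants depending only on $T$.

**Lemma 1.** $h_T\le\chi_T$.

*Proof.* Assume $\chi_T<\infty$. Then $\ln|a_1|_p$ is integrable for $p\in T$, and so is $\ln^+|b_1|_p$ by (1). Let $U$ be uniform on $B(0)$ and independent of the walk. The chain rule gives
$$I(g_1,\dots,g_n;x_nU)=\sum_{j=1}^nI(g_1;x_jU).$$
Since $x_jU\to Z^T$ almost surely, lower semicontinuity of mutual information gives $\liminf_jI(g_1;x_jU)\ge h_T$.

Mutual information is at most the mean relative entropy of the conditional laws with respect to any fixed probability measure. Use the measure with density proportional to $\prod_p\max(1,|y|_p)^{-2}$. Given the increments, $x_nU$ is uniform on a translate of $A_nB(0)$. Hence
$$I(g_1,\dots,g_n;x_nU)\le n\chi_T+C+2\sum_{p\in T}\mathbb E\ln^+|x_nU|_p.$$
Finally,
$$\ln^+|x_nU|_p\le\ln(n+1)+\max_{0\le k\le n}\ln|A_k|_p+\max_{1\le k\le n}\ln^+|b_k|_p .$$
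The right side has expectation $o(n)$, by the law of large numbers and uniform integrability. ∎

### Entropy at a scale

For $u\in\mathbb R^T$, let $\mathcal D_u$ be the following product partition of $V$. At a prime $p$, use the cosets of $\{v_p\ge u_p\}$. At $\infty$, use the standard dyadic intervals whose length lies in $(e^{-u_\infty}/2,e^{-u_\infty}]$. These partitions become finer as $u$ increases.

For a bounded random variable $X$ in $V$, let $H(X;u)$ be the entropy of its $\mathcal D_u$-cell. For $u\ge w$, put $H(X;u|w)=H(X;u)-H(X;w)$, which is a conditional entropy. We need four properties.

- **(E1)** If $X-X'\in B(w)$ almost surely, then $H(X;u)\le H(X';w)+\sum_p(u_p-w_p)^++C$ for every $u$.
- **(E2)** $|H(aX+y;u+v(a))-H(X;u)|\le C$ for $a\in\mathbb Q^*$ and $y\in V$.
- **(E3)** If $X,Y$ are independent, then $H(X+Y;u|w)\ge H(X;u|w)-C$.
- **(E4)** If the laws of $X,X'$ are at total variation distance $\varepsilon$, then
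$$|H(X;u|w)-H(X';u|w)|\le\ln2+\varepsilon\Big(C+\sum_p(u_p-w_p)\Big).$$

Each cell of $\mathcal D_w$ lies in a translate of $B(w)$, and such a translate meets at most $C\exp\sum_p(u_p-w_p)^+$ cells of $\mathcal D_u$. This gives (E1) and (E2). For (E3), condition on $Y$ and use (E2). For (E4), write both laws as mixtures with a common component of weight $1-\varepsilon$. Revealing the component changes a conditional entropy by at most $\ln2$.

## 3. Reduction to bounded digits

A **digit model** consists of i.i.d. pairs $(\omega_k,\xi_k)_{k\in\mathbb Z}$ and multipliers $\alpha_k=\alpha(\omega_k)\in\mathbb Q^*$. Here $\omega_k$ takes countably many values and $\xi_k$ lies in a finite set $D\subset\mathbb Q$. Define $P_0=1$ and $P_k=P_{k-1}\alpha_k$ for all $k\in\mathbb Z$, and put
$$S_{m,n}=\sum_{m<k\le n}P_{k-1}\xi_k,\qquad S_n=S_{0,n}.$$

Laws of these sums are always taken conditionally on the *environment* $\omega=(\omega_k)$. Given $\omega$, the digits are independent. We write $H_\omega$ for the resulting entropies, and $\mathbb E$ averages over $\omega$. Let $\sigma$ be the shift. By *stationarity* we mean that $\sigma$ preserves the law of $\omega$, and that $S_{m,n}$ in environment $\sigma^t\omega$ has the law of $P_t^{-1}S_{m+t,n+t}$ in environment $\omega$.

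**Proposition 2.** *Suppose that $v_p(P_n)/n\to\kappa_p\in(0,\infty]$ almost surely for each $p\in T$, and that $\mathbb EH_\omega(S_n)\ge\eta n$ for all $n$. Then*
$$e_T:=\liminf_{n\to\infty}\tfrac1n\,\mathbb EH_\omega\big(S_n;v(P_n)\big)\ \ge\ \min\Big\{\eta,\sum_{p\in T}\kappa_p\Big\}.$$

We prove this in Sections 4 and 5. First we deduce the theorems.

Fix $L\ge1$ and a finite set $D\subset\mathbb Q$ containing $0$. Extend the increments to a two-sided i.i.d. sequence, and set
$$(\alpha_k,\beta_k)=g_{(k-1)L+1}\cdots g_{kL},\qquad \xi_k=\beta_k1_{\{\beta_k\in D\}},\qquad\omega_k=(\alpha_k,\beta_k-\xi_k).$$
We have $H(\alpha_1)=o(L)$. For fixed $L$ we also have $H(\beta_1-\xi_1)\to0$ as $D\uparrow\mathbb Q$, because $H(\beta_1)<\infty$. So, given $\varepsilon>0$, we can choose $L$ and $D$ with $H(\omega_1)\le\varepsilon L$.

Both $P_n=A_{nL}$ and $Z_{nL}-S_n$ are functions of $\omega_1^n=(\omega_1,\dots,\omega_n)$. Therefore
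$$\mathbb EH_\omega(S_n)=H(x_{nL}\mid\omega_1^n)\ge nL\,(h(\mu)-\varepsilon). \tag{4}$$

**Proof of Theorem A.** Let $Q_n$ be the $\mathcal D_{v(P_n)}$-cell of $S_n$. Given $\omega_1^n$, it takes at most $|D|^n$ values. Write $Z^T=Z_{nL}+P_nZ'$. On the event $\|Z'\|\le R$, the pair $(\omega_1^n,Z^T)$ confines $Q_n$ to at most $C_R$ values, with $C_R$ independent of $n$. Thus
$$H(Q_n\mid\omega_1^n,Z^T)\le\ln2+\ln C_R+\mathbb P(\|Z^T\|>R)\,n\ln|D|.$$
As $R$ is arbitrary, the left side is $o(n)$. Both $Q_n$ and $\omega_1^n$ are functions of $g_1,\dots,g_{nL}$, so (3) gives
$$H(Q_n\mid\omega_1^n)\le I(Q_n,\omega_1^n;Z^T)+o(n)\le nLh_T+o(n).$$
Hence $e_T\le Lh_T$. Proposition 2, with $\kappa_p=L\chi_p$ and (4), yields $h_T\ge\min\{h(\mu)-\varepsilon,\chi_T\}$. Let $\varepsilon\to0$. The reverse inequality follows from $h_T\le h(\mu)$ and Lemma 1. ∎

**Proof of Theorem B.** Here $p$ runs over all places. Suppose $r_p\ge1$ for all $p$, with equality for all but finitely many. The rationals $y$ with $|y|_p\le r_p$ for all $p$ have a common denominator at most $\prod_{p<\infty}r_p$. So there are at most $3\prod_pr_p$ of them.

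Let $d_p=\max(1,\max_{d\in D}|d|_p)$. Then $|S_n|_p\le d_p\max_{0\le k\le nL}|A_k|_p$, with an extra factor $n$ when $p=\infty$. Therefore
$$\mathbb EH_\omega(S_n)\le\ln\Big(3n\prod_pd_p\Big)+\sum_p\mathbb E\max_{0\le k\le nL}\ln|A_k|_p.$$
After division by $nL$, the $p$-th summand tends to $\phi_p^+$ and is at most $\mathbb E\ln^+|a_1|_p$, which is summable in $p$. By (4), $h(\mu)-\varepsilon\le\sum_p\phi_p^+$. The product formula gives $\sum_p\phi_p=0$, so $\sum_p\phi_p^+=\sum_{\phi_p<0}|\phi_p|$. ∎

## 4. Pair mass

Let $X$ be a finitely supported random variable in $V$, and let $K\subset V\setminus\{0\}$. Consider the representations in law
$$X=W+\epsilon Y,$$
where $\epsilon$ is a fair $\{0,1\}$-valued bit independent of $(W,Y)$. The value $Y=0$ is allowed. The **pair mass** $c(K;X)$ is the maximum of $\mathbb P(Y\in K)$ over these representations.

Both $W$ and $W+Y$ lie in the support of $X$, so the maximum is that of a finite linear programme. It is monotone and subadditive in $K$, and $c(aK;aX)=c(K;X)$ for $a\in\mathbb Q^*$.

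**Lemma 3.**

(a) *If $X'$ has the law of $X$, then $\mathbb P(X'-X\in K)\le c(K;X)$ for any coupling.*

(b) *If $X_1,X_2$ are independent, then*
$$1-c(K;X_1+X_2)\le(1-c(K;X_1))(1-c(K;X_2)).$$
*In particular, adding an independent summand cannot decrease pair mass.*

*Proof.* For (a), take $W=X$ and $Y=X'-X$. For (b), take independent optimal representations $X_i=W_i+\epsilon_iY_i$. Let $(\epsilon,Y)$ be $(\epsilon_1,Y_1)$ if $Y_1\in K$, and $(\epsilon_2,Y_2)$ otherwise. Absorb the other terms into $W$. Then $\epsilon$ is fair and independent of $(W,Y)$, and $Y\notin K$ only if $Y_1,Y_2\notin K$. ∎

For $p\in T$ and $u\in\mathbb R$, define the annulus
$$R(p,u)=\{y\in V:u\le v_p(y)<u+1\}.$$
A *grid of level $u$* in $\mathbb Q_p$ is the partition into cosets of $\{v_p\ge u\}$ when $p$ is prime. When $p=\infty$, it is the partition into intervals of length $e^{-u}$ with a uniformly random shift. Points at distance greater than $e^{-u}$ are always separated by the grid. Points at distance $d$ are separated with probability at most $de^u$.

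In the next two proofs, the grids are independent of each other and of the variables, and entropies are conditional on the grids.

**Lemma 4.** *For every $p\in T$ and $\theta\in\mathbb R$,*
$$\sum_{u\in\theta+\mathbb Z}c(R(p,u);X)\le9H(X).$$
*Hence also $\int_{\mathbb R}c(R(p,u);X)\,du\le9H(X)$.*

*Proof.* Only finitely many terms are nonzero. Choose $u_0\in\theta+\mathbb Z$ below their indices. For $u=u_0,u_0+1,\dots$, let $N_u$ be the cell of $X_p$ in a grid of level $u$. The chain rule gives
$$\sum_uH\big(N_u,N_{u+1}\mid (N_w)_{w<u}\big)\le2H(X).$$
To bound the $u$-th term from below, take a representation that is optimal for $R(p,u)$, and condition on $(W,Y)$. If $Y\in R(p,u)$, the points $W$ and $W+Y$ are separated at level $u+1$. They are separated at some level below $u$ with probability at most $\sum_{j\ge1}e^{-j}<2/3$. So the $u$-th term is at least $\frac{\ln2}3c(R(p,u);X)$. Finally, $6/\ln2<9$. ∎

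The next lemma shows that entropy below a given scale produces pair mass, provided the support has small sumsets. Write $kF=F+\dots+F$, with $k$ summands.

**Lemma 5.** *Let $u^0,u^1,\ldots\in\mathbb R^T$, where $u^{i+1}$ is obtained from $u^i$ by adding $1$ to one coordinate $p_i$, and each $p\in T$ occurs infinitely often. Put $K_i=B(u^i)\setminus B(u^{i+1})$. If $X$ has finite support $F$, then for every $k\ge1$*
$$k\big(H(X)-H(X;u^0)\big)\le\ln|kF|+C_k\sum_{i\ge0}c(K_i;X),$$
*where $C_k$ depends only on $k$ and $T$.*

*Proof.* Let $\mathcal G_i$ be a grid of level $u^i_{p_i}+1$ in the coordinate $p_i$. Put $\mathcal Q_0=\mathcal D_{u^0}$ and $\mathcal Q_{i+1}=\mathcal Q_i\vee\mathcal G_i$. Two points in one cell of $\mathcal Q_i$ differ by an element of $B(u^i)$. So $\mathcal Q_i$ separates $F$ for large $i$, whatever the grids.

Let $X_1,\dots,X_k$ be independent copies of $X$, let $\Sigma$ be their sum, and let $Q_i$ be the $k$-tuple of their $\mathcal Q_i$-cells. Then
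$$k\big(H(X)-H(X;u^0)\big)=H(X_1,\dots,X_k\mid Q_0)\le\ln|kF|+\sum_iH(Q_{i+1}\mid Q_i,\Sigma). \tag{5}$$

Fix $i$, and put $p=p_i$ and $r=e^{-u^i_p}$. Condition on $\mathcal G_0,\dots,\mathcal G_{i-1}$ and on $Q_i$. The $X_j$ remain independent, and for each choice of $\mathcal G_i$ the tuple $Q_{i+1}$ has at most $C^k$ possible values. Let $(X_j')$ be a conditionally independent copy of $(X_j)$, with sum $\Sigma'$. Condition also on $(X'_j)$ and $\mathcal G_i$. This does not change the law of $(X_j)$.

Let $d$ be the minimum over $j$ of the distance from the $p$-coordinate of $X_j'$ to the complement of its $\mathcal G_i$-cell. Almost surely $d>0$. Call $j$ *bad* if $|X_j-X_j'|_p\ge d/(2k)$, and let $\tau=\sum_j\mathbb P(j\text{ is bad})$ under the current conditioning. Define
$$E_1=\{\text{at least two indices are bad}\},\qquad E_2=\{|\Sigma-\Sigma'|_p\ge d/2\}.$$
By independence, $\mathbb P(E_1)\le\tau^2$. Each event requires a bad index, so $\mathbb P(E_1\cup E_2)\le\tau$.

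Outside $E_1\cup E_2$, every $X_j$ lies in the same $\mathcal G_i$-cell as $X_j'$. Otherwise one difference would have size at least $d$ and all the others size less than $d/(2k)$, which forces $E_2$.

The event $E_2$ is determined by $\Sigma$, and $H(1_{E_1})\le2\sqrt{\mathbb P(E_1)}\le2\tau$. So, under the current conditioning,
$$H(Q_{i+1}\mid\Sigma)\le2\tau+\tau k\ln C.$$

We now average. Over the choice of $\mathcal G_i$, we have $\mathbb P(d\le s)\le2eks/r$ for all $s\ge0$. For $p=\infty$ this is a union bound, and for prime $p$ it holds because $d>r/e$. Thus
$$H(Q_{i+1}\mid Q_i,\Sigma)\le C_k\sum_{j=1}^k\mathbb E|X_j-X_j'|_p/r.$$

Unconditionally, $(X_j,X_j')$ is a coupling of two copies of $X$ whose difference lies in $B(u^i)=\{0\}\cup\bigcup_{i'\ge i}K_{i'}$. On $K_{i'}$ we have $|y|_p/r\le\exp(u_p^i-u_p^{i'})$. Lemma 3(a) now gives
$$H(Q_{i+1}\mid Q_i,\Sigma)\le C_k\sum_{i'\ge i}\exp\big(u^i_{p_i}-u^{i'}_{p_i}\big)\,c(K_{i'};X).$$
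For fixed $i'$, the exponential weights sum over $i\le i'$ to at most $2|T|$. Substitute in (5). ∎

## 5. Proof of Proposition 2

Assume the hypotheses of the proposition. We show that if $e_T<\eta$, then the sums over the remote past are asymptotically invariant under a whole coordinate axis $\mathbb Q_p$. That axis then contributes its full rate $\kappa_p$ to $e_T$.

### 5.1 Monotone scales

For $t\ge0$, define $\ell(t)\in\mathbb R^T$ by
$$\ell_p(t)=\min_{k\ge t}v_p(P_k).$$
This is nondecreasing in $t$, and $\ell(t)=v(P_t)+\ell(0)\circ\sigma^t$. Its increments are nonnegative, stationary and ergodic, and $\ell_p(t)/t\to\kappa_p$. The ergodic theorem gives
$$\mathbb E\big(\ell_p(m)-\ell_p(0)\big)=m\kappa_p\in(0,\infty]\qquad(m\ge1). \tag{6}$$

We have $H_\omega(S_n)\le n\ln|D|$. Also $\mathbb E\min(n,W_n)=o(n)$ for any tight sequence $W_n\ge0$. Together with (E1), these give
$$e_T=\liminf_n\tfrac1n\mathbb EH_\omega(S_n;u(n))\quad\text{whenever }u(n)-v(P_n)\text{ is tight}, \tag{7}$$
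where the $u(n)$ are functions of $\omega$.

The scales crossed at time $t$ form the set
$$\mathcal S_t=\{(p,u)\in T\times\mathbb R:\ell_p(t)\le u<\ell_p(t+1)\}.$$
These sets are disjoint. We integrate over them using counting measure in $p$ and Lebesgue measure in $u$. For $s=(p,u)$, put
$$K_{t,s}=R(p,u)\cap B(\ell(t)),\qquad K_s=K_{0,s}.$$
Each $K_s$ is bounded, and bounded away from $0$.

### 5.2 Pair mass in the remote past

For $N\ge0$, put
$$\gamma_s(N)=\sup_{m>N}c(K_s;S_{-m,-N}).$$
By Lemma 3(b), the supremum is an increasing limit in $m$, and $\gamma_s(N)$ is nonincreasing in $N$.

**Lemma 6.** *If $T\ne\emptyset$ and $e_T<\eta$, then with positive probability there is an $s\in\mathcal S_0$ with $\inf_N\gamma_s(N)>0$.*

*Proof.* **Step 1: a first moment bound.** Choose $0<\delta<\eta-e_T$, and then $k$ with $k\delta-|D|\ln(k+1)\ge1$. Fix $N$. By (7) there is an $n\ge1$ with
$$\mathbb E\big[H_\omega(S_n)-H_\omega(S_n;\ell(n+N)+\mathbf 1)\big]\ge\delta n,$$
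where $\mathbf 1=(1,\dots,1)$. Given $\omega$, the support $F$ of $S_n$ satisfies $|kF|\le|kD|^n\le(k+1)^{|D|n}$.

Fix $\theta\in[0,1)$. List the pairs $(p,u)\in\bigcup_{t\ge n+N}\mathcal S_t$ with $u\in\theta+\mathbb Z$ in order of increasing $t$, and for equal $t$ in order of increasing $u$. Let $u_p^0$ be the least element of $\theta+\mathbb Z$ that is at least $\ell_p(n+N)$. At each listed pair $(p,u)$, raise coordinate $p$ by one.

This gives a chain as in Lemma 5, with $u^0\le\ell(n+N)+\mathbf 1$. If step $i$ corresponds to $s=(p,u)\in\mathcal S_t$, then $u^i_p=u$ and $u^i\ge\ell(t)$. So $B(u^i)\setminus B(u^{i+1})\subset K_{t,s}$. Apply Lemma 5 to $S_n$, and average over $\theta$ and $\omega$:
$$n\le C_k\,\mathbb E\sum_{t\ge n+N}\int_{\mathcal S_t}c(K_{t,s};S_{0,n})\,ds.$$
By stationarity, this says
$$\mathbb E\int_{\mathcal S_0}U_s\,ds\ge\frac1{C_k},\qquad\text{where}\quad U_s=\frac1n\sum_{t\ge N}c_t,\quad c_t=c(K_s;S_{-t-n,-t}). \tag{8}$$

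**Step 2: a second moment bound.** Fix $s=(p,u)\in T\times\mathbb R$. Let $\mathcal F_t$ be the $\sigma$-algebra generated by $(\omega_j)_{j>-t}$. Then $\mathcal S_0$ and $K_s$ are $\mathcal F_0$-measurable, and $c_t$ is $\mathcal F_{t+n}$-measurable.

Put $\psi(w)=\mathbb E\,c(R(p,w);S_{-n,0})$. For $j\ge0$, the variable $P_{-j}$ is $\mathcal F_j$-measurable. The conditional law of $P_{-j}^{-1}S_{-j-n,-j}$ depends only on $\omega_{-j-n+1},\dots,\omega_{-j}$, so it is independent of $\mathcal F_j$. Since $K_s\subset R(p,u)$,
$$\mathbb E[c_j\mid\mathcal F_j]\le\psi\big(u-v_p(P_{-j})\big).$$
For $w\in[z,z+1]$ we have $R(p,w)\subset R(p,z)\cup R(p,z+1)$. So Lemma 4 gives
$$\sum_{z\in\mathbb Z}\ \sup_{[z,z+1]}\psi\le18\,n\ln|D|.$$

Given $\mathcal F_i$, the sequence $(u-v_p(P_{-j}))_{j\ge i}$ is a random walk whose steps have the law of $v_p(\alpha_1)$. This walk is transient. Its expected number of visits to a unit interval is therefore bounded, uniformly in the interval and the starting point. Hence there is a constant $M_0$, independent of $n,N,s,i$, such that
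$$\mathbb E\Big[\sum_{j\ge i}c_j\,\Big|\,\mathcal F_i\Big]\le M_0n.$$

In particular $\mathbb E[U_s\mid\mathcal F_0]\le M_0$. Since $0\le c_j\le1$,
$$\Big(\sum_{t\ge N}c_t\Big)^2\le2\sum_{t\ge N}c_t\Big(n+\sum_{j\ge t+n}c_j\Big).$$
Condition the $t$-th term on $\mathcal F_{t+n}$. With $M=4(1+M_0)$, this gives
$$\mathbb E[U_s^2\mid\mathcal F_0]\le\tfrac M2\,\mathbb E[U_s\mid\mathcal F_0].$$
Using $U_s\le M\min(U_s,1)+U_s^2/M$, we obtain
$$\mathbb E[U_s\mid\mathcal F_0]\le2M\,\mathbb E[\min(U_s,1)\mid\mathcal F_0].$$

Some residue class of $t$ modulo $n$ contributes at least $U_s$ to $\sum_{t\ge N}c_t$. The blocks $(-t-n,-t]$ in one class are disjoint, so Lemma 3(b) gives
$$\gamma_s(N)\ge1-e^{-U_s}\ge\tfrac12\min(U_s,1).$$
Combining these bounds with (8),
$$\mathbb E\int_{\mathcal S_0}\gamma_s(N)\,ds\ge\frac1{4MC_k}\qquad\text{for every }N. \tag{9}$$

**Step 3: domination.** The expected measure of $\mathcal S_0$ may be infinite, so we need an integrable majorant. Stationarity, Lemma 3(b), disjointness of the $\mathcal S_t$ and Lemma 4 give, for all $m,J\ge1$,
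$$\begin{aligned}
J\,\mathbb E\int_{\mathcal S_0}c(K_s;S_{-m,0})\,ds
&=\mathbb E\sum_{t=1}^J\int_{\mathcal S_t}c(K_{t,s};S_{t-m,t})\,ds\\
&\le\mathbb E\sum_{p\in T}\int_{\mathbb R}c(R(p,u);S_{-m,J})\,du\\
&\le9|T|(J+m)\ln|D|.
\end{aligned}$$
Divide by $J$, let $J\to\infty$, and then let $m\to\infty$. This shows $\mathbb E\int_{\mathcal S_0}\gamma_s(0)\,ds<\infty$. Dominated convergence in (9) gives $\mathbb E\int_{\mathcal S_0}\inf_N\gamma_s(N)\,ds>0$. ∎

### 5.3 Asymptotic invariance

Let $\lambda_{m,n}$ be the law of $S_{m,n}$ given $\omega$, and let $\tau_y$ denote translation by $y$ on $L^1(V)$. Define
$$\Gamma_\omega=\Big\{y\in V:\ \lim_{m\to\infty}\|\lambda_{-m,n}*(\tau_yf-f)\|_1=0\ \text{ for all }n\in\mathbb Z,\ f\in L^1(V)\Big\}.$$
The norms are nonincreasing in $m$. Translations are isometries, commute with convolution and act continuously on $L^1$. So $\Gamma_\omega$ is a closed subgroup. By stationarity,
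$$\Gamma_{\sigma^t\omega}=P_t^{-1}\Gamma_\omega. \tag{10}$$

It suffices to test a countable dense set of $f$. Thus $\Gamma_\omega$ is the zero set of a function that is measurable in $\omega$ and continuous in $y$. In particular, the event that $\Gamma_\omega$ meets a given compact set is measurable, and so are the quantities used below.

**Lemma 7.** *If $T\neq\emptyset$ and $e_T<\eta$, there is a $p\in T$ such that, almost surely, $\Gamma_\omega$ contains the coordinate axis $\mathbb Q_p$.*

*Proof.* We first show that $\Gamma_\omega\ne\{0\}$ on the event of Lemma 6. Fix such an $\omega$ and $s$. There are $\delta>0$ and disjoint finite intervals tending to $-\infty$ whose block sums $X_j$ satisfy $c(K_s;X_j)\ge\delta$. Take independent optimal representations $X_j=W_j+\epsilon_jY_j$.

By compactness, there is a point $y\in\overline{K_s}$, necessarily nonzero, such that $\sum_j\mathbb P(Y_j\in O)=\infty$ for every neighbourhood $O$ of $y$. By the Borel–Cantelli lemma, $y$ is almost surely a limit point of the sequence $(Y_j)$.

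Fix $n$ and $f$, and discard the finitely many blocks not contained in $(-\infty,n]$. Put $\pi_z=(\delta_0+\delta_z)/2$. Given all the $(W_j,Y_j)$, the law of $X_1+\dots+X_J$ is a translate of $\pi_{Y_1}*\dots*\pi_{Y_J}$. For each $k$, there are $k$ indices with $Y_j$ as close to $y$ as we wish. Convolution with the remaining factors cannot increase the $L^1$ norm. So, almost surely,
$$\lim_{J}\|\pi_{Y_1}*\dots*\pi_{Y_J}*(\tau_yf-f)\|_1\le\|\pi_y^{*k}*(\tau_yf-f)\|_1\le2^{1-k}\binom k{\lfloor k/2\rfloor}\|f\|_1 .$$
The right side tends to $0$ as $k\to\infty$. Averaging over the $(W_j,Y_j)$ gives
$$\|\mathrm{law}(X_1+\dots+X_J)*(\tau_yf-f)\|_1\to0.$$
For each $J$, this law is a convolution factor of $\lambda_{-m,n}$ when $m$ is large. Hence $y\in\Gamma_\omega$.

Next, let $\rho(\omega)=\inf\{\|z\|:0\ne z\in\Gamma_\omega\}$, with $\inf\emptyset=\infty$. By (10), $\rho(\sigma^t\omega)\ge\rho(\omega)/\|P_t\|$, and $\|P_t\|\to0$. Poincaré recurrence shows that $\rho\in\{0,\infty\}$ almost surely. So with positive probability $\Gamma_\omega$ contains nonzero elements $z_j\to0$. There are two cases.

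- *Some $z_j$ has no nonzero real coordinate.* Since $\mathbb Z$ is dense in $\prod_{p\in T\setminus\{\infty\}}\mathbb Z_p$, the closure of $\mathbb Zz_j$ contains the projection of $z_j$ to each axis. So $\Gamma_\omega\cap\mathbb Q_p\ne\{0\}$ for some prime $p\in T$.
- *Every $z_j$ has a nonzero real coordinate.* For $x\in\mathbb R$, the integer multiples $\lfloor x/z_{j,\infty}\rfloor z_j$ converge to the point $x$ of the real axis. So $\mathbb R\subset\Gamma_\omega$.

For a prime $p$, the closed subgroup $\Gamma_\omega\cap\mathbb Q_p$ is a ball of some radius $r_p(\omega)\in[0,\infty]$. By (10), $r_p(\sigma^t\omega)=r_p(\omega)/|P_t|_p$. Recurrence again gives $r_p\in\{0,\infty\}$ almost surely.

Thus one of the events $\{\mathbb Q_p\subset\Gamma_\omega\}$, $p\in T$, has positive probability. It is shift-invariant by (10), so it has probability one. ∎

### 5.4 An invariant axis contributes its full rate

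**Lemma 8.** *If $\mathbb Q_p\subset\Gamma_\omega$ almost surely, then $e_T\ge e_{T\setminus\{p\}}+\kappa_p$. Here $e_\emptyset=0$.*

*Proof.* Fix $m\ge1$. Let $w(t)$ agree with $\ell(t)$ in coordinate $p$, and with $\ell(t+m)$ in the other coordinates. Then $\ell(t)\le w(t)\le\ell(t+m)$. For $0\le t\le n-m$, split at $w(t)$ and apply (E3) to each part:
$$H_\omega\big(S_n;\ell(t+m)|\ell(t)\big)\ge H_\omega\big(S_{t,t+m};w(t)|\ell(t)\big)+H_\omega\big(S_{0,t};\ell(t+m)|w(t)\big)-C.$$
By stationarity and (E2),
$$\mathbb EH_\omega\big(S_n;\ell(t+m)|\ell(t)\big)\ge\Phi_m+\Psi_{m,t}-C, \tag{11}$$
where
$$\Phi_m=\mathbb EH_\omega\big(S_m;w(0)|\ell(0)\big),\qquad\Psi_{m,t}=\mathbb EH_\omega\big(S_{-t,0};\ell(m)|w(0)\big).$$

*The term $\Phi_m$.* For $q\in T$, the series $\sum_{k\ge0}|P_k|_q$ converges almost surely. So $\|S_m\|$ is bounded by a finite function of $\omega$ that does not depend on $m$. As in (7), it follows that $\mathbb EH_\omega(S_m;\ell(0))=o(m)$.

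The $\mathcal D_{w(0)}$-cell of $S_m$ determines the cell of its $T\setminus\{p\}$ coordinates at scale $\ell(m)$. Applying (7) to $T\setminus\{p\}$ gives
$$\liminf_m\Phi_m/m\ge e_{T\setminus\{p\}}. \tag{12}$$

*The term $\Psi_{m,t}$.* Fix $\omega$ with $\mathbb Q_p\subset\Gamma_\omega$, and write $u=\ell(m)$ and $w=w(0)$. Let $U$ be uniform on $B(u)$, and let $U'$ be uniform on the ball $\{v_p\ge w_p\}$ of the axis $\mathbb Q_p$. Take them independent of each other and of the digits.

Apply the definition of $\Gamma_\omega$ to the density of $U$, and average over $U'$. This shows that the total variation distance between the laws of $S_{-t,0}+U$ and $S_{-t,0}+U+U'$ tends to $0$. Using (E1), (E4) and (E3) in turn,
$$\begin{aligned}
\liminf_tH_\omega(S_{-t,0};u|w)&\ge\liminf_tH_\omega(S_{-t,0}+U+U';u|w)-C\\
&\ge H(U';u|w)-C\\
&\ge\ell_p(m)-\ell_p(0)-C.
\end{aligned}$$
The last inequality holds because $H(U';w)\le C$, while the law of $U'$ gives each $\mathcal D_u$-cell mass at most $Ce^{w_p-u_p}$. Fatou's lemma and (6) give $\liminf_t\Psi_{m,t}\ge m\kappa_p-C$.

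Now sum (11) over the multiples $t$ of $m$ in $[0,n-m]$. The left sides telescope to at most $\mathbb EH_\omega(S_n;\ell(n))$. Divide by $n$ and let $n\to\infty$. By (7),
$$e_T\ge\frac{\Phi_m}m+\kappa_p-\frac Cm.$$
Let $m\to\infty$ and use (12). The argument is valid when $\kappa_p=\infty$. Since $e_T\le\ln|D|$, it then shows that the hypothesis of the lemma cannot hold. ∎

### 5.5 Conclusion

We prove Proposition 2 by induction on $|T|$. The case $T=\emptyset$ is trivial, and so is the case $e_T\ge\eta$. Otherwise, Lemmas 7 and 8 give a $p\in T$ with
$$\eta>e_T\ge e_{T\setminus\{p\}}+\kappa_p.$$
In particular $e_{T\setminus\{p\}}<\eta$, so the induction hypothesis gives $e_{T\setminus\{p\}}\ge\sum_{q\in T\setminus\{p\}}\kappa_q$. Hence $e_T\ge\sum_{q\in T}\kappa_q$. This proves Proposition 2 and completes the proof of Theorem A. ∎
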